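# Laguerre Hardy spaces for all $0<p\le 1$ and the exact range of boundedness of higher-order Riesz transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Laguerre operator of Hermite type on $(0,\infty)^n$ we give an explicit atomic decomposition of the Hardy space and identify its dual, for all $\nu\in(-1,\infty)^n$ and all $0<p\le1$. We then find necessary and sufficient conditions for a Riesz transform of any order to be bounded between any two such Hardy spaces, or between their duals. Earlier results required $\nu_j\ge-1/2$ and, in general, a lower bound on $p$.

## 1. Introduction

Let $X=(0,\infty)^n$ and $\mathbb N=\{0,1,\dots\}$. In place of the usual parameter $\nu\in(-1,\infty)^n$ we use $a\in(-\frac12,\infty)^n$, where $a_j=\nu_j+\frac12$. Put
$$L_a=\sum_j\Big(-\partial_j^2+x_j^2+\frac{a_j(a_j-1)}{x_j^2}\Big),\qquad \delta_a^k=\prod_j\Big(\partial_j+x_j-\frac{a_j}{x_j}\Big)^{k_j},\qquad R_a^k=\delta_a^kL_a^{-|k|/2},$$
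where $k\in\mathbb N^n$. We take the self-adjoint realization of $L_a$ on $L^2(X)$ whose eigenfunctions are the Laguerre functions $\varphi^a_m$, with eigenvalues $4|m|+\sum_j(2a_j+1)$. These functions span $x^ae^{-|x|^2/2}\,\mathbb C[x_1^2,\dots,x_n^2]$.

Throughout,
$$0<p\le 1,\qquad s=n(1/p-1),\qquad \|f\|_{H^p_a}=\Big\|\sup_{t>0}|e^{-tL_a}f|\Big\|_p .$$
The space $H^p_a$ is the completion of $\{f\in L^2:\|f\|_{H^p_a}<\infty\}$. An operator on $L^2$ is called bounded between two Hardy spaces if the corresponding inequality holds for $f\in L^2$. We write $\langle f,g\rangle=\int fg$ and $u^-=\max(-u,0)$.

### Previous results

For $a\in[0,\infty)^n$ let
$$a_*=\min\{a_j:a_j>0\},\qquad \rho(x)=\tfrac1{16}\min\big(\{1,1/|x|\}\cup\{x_j:a_j>0\}\big),$$
with $\min\emptyset=\infty$. Let $H^p_\rho$ be the atomic space built from $L^\infty$-normalized atoms on balls $B(x,r)$ of $X$, with vanishing polynomial moments up to order $s$ whenever $r<\rho(x)$.

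The identity $H^p_a=H^p_\rho$ is due to Dziubański [D] for $n=p=1$ and $a>0$; see [KPP] for $p=1$ in higher dimensions. Bui [B1] obtained it for $s<\min(1,a_*)$.

The strongest results I know are those of Bui and Duong [BD, Theorems 4.4, 4.7, 5.2]. For $a\in[0,\infty)^n$ and $s<a_*$, that is $p>n/(n+a_*)$, they state that $H^p_a=H^p_\rho$, that the dual is a Campanato space, and that $R^k_a$ is bounded on both spaces. For the full parameter range, Bui [B2] treats $R^k_a$ on weighted Lebesgue spaces.

### New results

A *cube* is a set $Q=c+(0,r)^n$ with $c\in[0,\infty)^n$. It is *small* if $r(1+|c|)<1$. Fix any integer $N$ with $N+1>s+\sum_ja_j^-$, and let
$$\mathcal P_a=\operatorname{span}\{x^{a+2\alpha}:\alpha\in\mathbb N^n,\ |\alpha|\le N\}.$$
An *$a$-atom* is a function $f$ supported in some $\overline Q$, with $\|f\|_2\le r^{-s-n/2}=|Q|^{1/2-1/p}$, which is orthogonal to $\mathcal P_a$ if $Q$ is small.

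The Campanato space $\Lambda_a^s$ consists of the functions $g$, square integrable on every cube, for which
$$\|g\|_{\Lambda^s_a}=\sup_Q\ r^{-s-n/2}\inf_P\|g-P\|_{L^2(Q)}<\infty .$$
Here $P\in\mathcal P_a$ if $Q$ is small, and $P=0$ otherwise. Equivalently, $\|g\|_{\Lambda^s_a}$ is the supremum of $|\langle f,g\rangle|$ over all $a$-atoms $f$.

**Theorem 1.** Let $a\in(-\frac12,\infty)^n$ and $0<p\le1$.

1. For $f\in L^2$ we have $\|f\|_{H^p_a}^p\sim\inf\sum_i|\zeta_i|^p$, where the infimum is over all $L^2$-convergent expansions $f=\sum_i\zeta_if_i$ in $a$-atoms.
2. $(H^p_a)^*=\Lambda_a^s$ with equivalent norms. The pairing is $\langle f,g\rangle$ for $f\in L^2$ of bounded support.

For $a,b\in(-\frac12,\infty)^n$ and $k\in\mathbb N^n$ set
$$\tau_j=\begin{cases}k_j-a_j&\text{if }k_j-a_j-b_j\in\{2,4,6,\dots\},\\ b_j&\text{otherwise.}\end{cases}$$
Thus $\tau_j\in b_j+2\mathbb N$. Call $j$ *bad* if $\tau_j-k_j-a_j\notin2\mathbb N$, and define
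$$\sigma(a,b,k)=\min_{j\text{ bad}}\Big(\tau_j+\sum_{i\ne j}\min(\tau_i,k_i)\Big).$$

**Theorem 2.** $R_a^k:H^p_a\to H^p_b$ is bounded if and only if $s<\sigma(a,b,k)$. This includes $k=0$, where $R_a^k$ is the identity.

Let $\epsilon\in\{0,1\}^n$ denote $k$ reduced modulo $2$.

**Theorem 3.** The following are equivalent:

1. $(R_a^k)^*:H^p_b\to H^p_a$ is bounded;
2. $\|R_a^kg\|_{\Lambda_b^s}\lesssim\|g\|_{\Lambda_a^s}$ for $g\in L^2\cap\Lambda^s_a$;
3. $s<\sigma(b,a+\epsilon,0)$.

In that case $R^k_a$ extends by transposition to a bounded map $\Lambda^s_a\to\Lambda^s_b$.

The following special cases are read off from the definition of $\sigma$.

* $R_a^k:H^p_a\to H^p_{a+k}$ and $R_a^k:\Lambda^s_a\to\Lambda^s_{a+\epsilon}$ are bounded for all $0<p\le1$ and all $s\ge0$.
* If no $k_j-2a_j$ is a positive even integer, then $R_a^k$ is bounded on $H^p_a$ exactly when
$$s<\min_{j:\,k_j\ge1}\Big(a_j+\sum_{i\ne j}\min(a_i,k_i)\Big).$$
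For $a=k=(1,\dots,1)$ this is $p>1/2$, whereas [BD] gives $p>n/(n+1)$.
* For $a,b\in[0,\infty)^n$, the norms of $H^p_a$ and $H^p_b$ are equivalent exactly when $s<\min(a_j,b_j)$ for every $j$ with $a_j\neq b_j$.

Finally, the change of atoms in Theorem 1 is necessary.

**Theorem 4.** Let $a\in[0,\infty)^n$.

1. If $0<a_j\le s$ for some $j$, the inequality $\|f\|_{H^p_a}\lesssim\|f\|_{H^p_\rho}$ fails.
2. If $a_j=0$ for some $j$ and $s\ge1$, the inequality $\|f\|_{H^p_\rho}\lesssim\|f\|_{H^p_a}$ fails.

So the range in [BD, Theorem 4.4] is optimal for the atoms used there when all $a_j>0$. When some $a_j=0$, that theorem needs the additional hypothesis $s<1$: the integration by parts against polynomials in its proof has boundary terms on $\{x_j=0\}$. Likewise [BD, Theorem 5.2] needs correcting in this case. For example, $\sigma(0,0,k)=0$ when $|k|=1$, so the first-order transforms with $a=0$ are unbounded on $H^1_0$.

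The proofs use the abstract atomic decomposition of Song–Yan [SY], in the weighted form of Yang–Yang [YY]. The Doob transform, and cancellation against a harmonic function for $p=1$, are used in [DP, PSY]. The telescoping in Lemma 5 goes back to Taibleson–Weiss [TW] and is also used in [BD]. Explicit atoms in the related Dunkl setting are studied in [DH].

## 2. Preliminaries

Fix an even $\eta\in C_c^\infty(-2,2)$ with $\eta=1$ on $[-1,1]$. The letter $\gamma$ denotes a positive constant that may decrease from line to line.

### Test functions

First let $n=1$. For $0<\lambda\le1$ put $\omega_\lambda(y)=y/\sqrt{y^2+\lambda^2}$. For $b\in\mathbb R$, write $\phi\in T_b(\lambda)$ if $\phi=\omega_\lambda^b\psi$ on $(0,\infty)$, where $\psi$ is smooth and even on $\mathbb R$ and
$$|\psi^{(m)}(y)|\le C_{m,l}\,\lambda^{-m}(1+\lambda|y|)^{-l}\qquad(m,l\in\mathbb N).$$
Statements about these classes are uniform: the constants $C_{m,l}$ never depend on scales, positions or times, and estimates for $\phi$ may depend on these constants.

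We have $T_{b+2}\subset T_b$. Multiplication by $\lambda y$ maps $T_b$ to $T_{b+1}$, and multiplication by $\lambda/y$ maps $T_b$ to $T_{b-1}$. Also $\lambda(\partial-b/y)$ maps $T_b$ to $T_{b+1}$, because
$$(\partial-b/y)\phi=\omega_\lambda^{b+1}\sqrt{y^2+\lambda^2}\,\Big(\frac{\psi'}{y}-\frac{b\psi}{y^2+\lambda^2}\Big)$$
and $\psi'(y)/y=\int_0^1\psi''(uy)\,du$. Since $\delta_a^*=-\partial+y-a/y$ and $L_a=\delta_a^*\delta_a+2a+1$, it follows that
$$\lambda\delta_a,\ \lambda\delta_a^*:T_b\to T_{b-1},\qquad \lambda^k\delta_a^k:T_a\to T_{a+\epsilon},\qquad \lambda^2L_a:T_a\to T_a. \tag{1}$$
Integration by parts against the eigenfunctions, with boundary terms $O(y^{2a+1})$, shows that $T_a(\lambda)\subset D(L_a^m)$ for all $m$. For $b>-\frac12$ and any interval $I\subset(0,\infty)$ of length $r$,
$$\|\omega_\lambda^b\|_{L^2(I)}\lesssim r^{1/2}(1+\lambda/r)^{b^-}. \tag{2}$$

We shall use the even cutoff
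$$\chi_{c,\lambda}(y)=1-\big(1-\eta(\tfrac{y-c}\lambda)\big)\big(1-\eta(\tfrac{y+c}\lambda)\big).$$
For $y,c\ge0$ it equals $1$ if $|y-c|\le\lambda$ and vanishes if $|y-c|\ge2\lambda$.

In $n$ dimensions, $T_b(\lambda)$ denotes the tensor products of functions in $T_{b_j}(\lambda)$, and $\omega_\lambda(y)^b=\prod_j\omega_\lambda(y_j)^{b_j}$.

### The heat kernel

The kernel $p_t$ of $e^{-tL_a}$ is the product of the one-dimensional kernels.

**Lemma 1.** Let $t>0$, $\lambda=\min(1,\sqrt t)$, $x\in X$ and $c\in[0,\infty)^n$. There is $\phi\in T_a(\lambda)$ such that
$$p_t(x,y)=e^{-\gamma t}\lambda^{-n}\omega_\lambda(x)^ae^{-\gamma|x-c|^2/\lambda^2}\phi(y)\qquad\text{for }y\in c+(0,\lambda)^n .$$
Consequently, with $\delta_a^k$ acting in $y$,
$$|\delta_a^kp_t(x,y)|\lesssim e^{-\gamma t}\lambda^{-n-|k|}\omega_\lambda(x)^a\omega_\lambda(y)^{a+\epsilon}e^{-\gamma|x-y|^2/\lambda^2}. \tag{3}$$

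*Proof.* We may take $n=1$. Put $S=\sinh2t$, $u=x/\sqrt S$, $v=y/\sqrt S$ and $E(z)=e^{-z}z^{1/2-a}I_{a-1/2}(z)$. The classical formula for the kernel (see [BD, §3]) reads
$$p_t(x,y)=S^{-1/2}(uv)^a\,E(uv)e^{-(u-v)^2/2}\,e^{-(\tanh t)(x^2+y^2)/2}.$$
Since $e^zE(z)$ is even and entire, $\psi(y)=\omega_\lambda(x)^{-a}\omega_\lambda(y)^{-a}p_t(x,y)$ extends to a smooth even function. We claim that for $y\ge0$,
$$|\psi^{(m)}(y)|\lesssim e^{-\gamma t}\lambda^{-1-m}(1+\lambda y)^{-l}e^{-\gamma(x-y)^2/\lambda^2}.$$

The standard asymptotic expansion of $I_{a-1/2}$, which can be differentiated, gives $|E^{(m)}(z)|\lesssim(1+z)^{-a-m}$ for $z\geq0$. Moreover,
$$1+uv\le(1+u)(1+v)\le2(1+uv)(1+|u-v|).$$
Therefore
$$\big|\partial_v^m\big[E(uv)e^{-(u-v)^2/2}\big]\big|\lesssim(1+u)^{-a}(1+v)^{-a}e^{-(u-v)^2/4}.$$
For $t\le1$ we have $S\sim\tanh t\sim\lambda^2$, and the claim follows. For $t\ge1$, the factor $S^{-a-1/2}$ decays exponentially in $t$, and $e^{-(\tanh t)(x^2+y^2)/2}$ absorbs all polynomial growth in $x$ and $y$. This proves the claim.

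Multiplying by $\chi_{c,\lambda}$ gives the representation, and (1) then gives (3). ∎

Since $p_t(x,\cdot)\in L^2$, every $L^2$-convergent series satisfies
$$\Big\|\sum_i\zeta_if_i\Big\|_{H^p_a}^p\le\sum_i|\zeta_i|^p\|f_i\|_{H^p_a}^p. \tag{4}$$

**Lemma 2.** The operators $f\mapsto\sup_t|e^{-tL_a}f|$ and $R_a^k$ are bounded on $L^2$.

*Proof.* By the product structure it suffices to take $n=1$. Let $\theta=a^-<\frac12$. Considering $\min(x,y)\ge\lambda$ and $\min(x,y)<\lambda$ separately in (3) gives
$$p_t(x,y)\lesssim\lambda^{-1}e^{-\gamma(x-y)^2/\lambda^2}+(xy)^{-\theta}(x+y)^{2\theta-1}.$$
The first term is controlled by the Hardy–Littlewood maximal operator. The second defines a bounded operator on $L^2$, by Schur's test with $y^{-1/2}$.

Next we prove $\|\delta_a^kh\|_2\lesssim\|L_a^{k/2}h\|_2$ for real finite sums $h$ of Laguerre functions. We use induction on $k$, for all $a$ at once. The identity $\delta_a\varphi_m^a=-2\sqrt m\,\varphi_{m-1}^{a+1}$ gives
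$$\|L_{a+1}^{(k-1)/2}\delta_ah\|_2\le\|L_a^{k/2}h\|_2,$$
which settles $k=1$. For $k\ge2$ put $u=\delta_{a+1}^{k-2}\delta_ah$, so that $u=O(y^{a+1})$. Leibniz' rule and an integration by parts give
$$\delta_a^kh=\delta_{a+1}u+(k-1)u/y,\qquad (a+\tfrac12)\|u/y\|_2^2=\|u\|_2^2-\langle\delta_{a+1}u,u/y\rangle .$$
Hence $\|\delta_a^kh\|_2\lesssim\|\delta_{a+1}u\|_2+\|u\|_2\lesssim\|L_{a+1}^{(k-1)/2}\delta_ah\|_2$, by the induction hypothesis. ∎

Thus $\delta_a^k$ extends continuously to $D(L_a^{|k|/2})$. Both it and $L_a$ act as differential operators in the sense of distributions on $X$, so they do not enlarge supports.

### Two cited results

Let $\mu$ be a doubling measure on $X$ with $\mu(X)=\infty$. Let $A\ge0$ be self-adjoint on $L^2(\mu)$, with heat kernel bounded in absolute value by $C\mu(B(x,\sqrt t))^{-1}e^{-\gamma|x-y|^2/t}$.

**(A)** ([YY], with growth function $w(x)t^p$; [SY] for $w=1$.) Let $w\in A_\infty(\mu)$, and let $M$ be a sufficiently large integer. Suppose $f\in L^2(\mu)$ and $f^+=\sup_t|e^{-tA}f|\in L^p(w\,d\mu)$. Then $f=\sum\zeta_if_i$ in $L^2(\mu)$, with $\sum|\zeta_i|^p\lesssim\|f^+\|^p_{L^p(w\,d\mu)}$. Each $f_i$ has the form $(r^2A)^Mg$, where $g\in D(A^M)$ is supported in a ball $B$ of radius $r$ and
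$$\|(r^2A)^mg\|_{L^2(\mu)}\le\mu(B)^{1/2}\Big(\int_Bw\,d\mu\Big)^{-1/p}\qquad(0\le m\le M).$$
This $L^2$ normalization follows by Hölder's inequality from the $L^q$ normalization with $q$ large.

**(B)** (Finite propagation speed [CS]; see also [SY, §2].) If $\Phi$ is an even Schwartz function and $\widehat\Phi$ is supported sufficiently close to $0$, then $\Phi(u\sqrt A)$ enlarges supports by at most $u$.

An *$L_a$-atom of order $M$* on a cube $Q$ of side $r$ is a function $(r^2L_a)^Mg$, where $g\in D(L_a^M)$ is supported in $\overline Q$ and $\|(1+r^2L_a)^Mg\|_2\le r^{-s-n/2}$.

**Lemma 3.** For large $M$, every $f\in L^2$ with $\|f\|_{H^p_a}<\infty$ is an $L^2$-convergent sum $\sum\zeta_if_i$ of $L_a$-atoms of order $M$, with $\sum|\zeta_i|^p\lesssim\|f\|^p_{H^p_a}$. Property (B) holds for $L_a$.

*Proof.* Take $d\mu=x^{2a}dx$, $A=x^{-a}L_ax^a$ and $w=x^{(p-2)a}$. If all $e_j>-1$, then
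$$\int_{B(x,r)}y^e\,dy\sim r^n\prod_j(x_j+r)^{e_j}. \tag{5}$$
Thus $\mu$ is doubling, and $w\in A_q(\mu)$ for large $q$. By (3) and (5), the heat kernel $x^{-a}y^{-a}p_t(x,y)$ of $A$ has the required Gaussian bound. Also
$$\|f\|_{H^p_a}=\|(x^{-a}f)^+\|_{L^p(w\,d\mu)},\qquad \mu(B)^{1/2}\Big(\int_Bw\,d\mu\Big)^{-1/p}\sim r^{-s-n/2}.$$
Multiplication by $x^a$ is unitary from $L^2(\mu)$ to $L^2(X)$ and preserves supports. Now apply (A) and (B). ∎

## 3. Blocks

A *$(b,\beta)$-block* on $Q=c+(0,r)^n$ is a function $F$ supported in $\overline Q$ such that $\|F\|_2\lesssim r^{-s-n/2}$ and
$$|\langle F,\phi\rangle|\lesssim r^{-s}(r/\lambda)^\beta\qquad\text{whenever }r\le\lambda\le1,\ \phi\in T_b(\lambda).$$

**Lemma 4.** If $\beta>s$ and $F$ is an $(a+\epsilon,\beta)$-block, then $\|(R_a^k)^*F\|_{H^p_a}\lesssim1$. In particular, taking $k=0$, the $(a,\beta)$-blocks are bounded in $H^p_a$.

*Proof.* Put $d=|x-c|$. The region $d\le2\sqrt n\,r$ is handled by Hölder's inequality and Lemma 2. For $d>2\sqrt n\,r$ and $\lambda=\min(1,\sqrt t)$,
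$$|\langle F,\delta_a^kp_t(x,\cdot)\rangle|\lesssim e^{-\gamma t}\lambda^{-n-|k|}r^{-s}(r/\lambda)^\beta e^{-\gamma d^2/\lambda^2}\prod_j(1+\lambda/x_j)^{1/2}.$$
For $\lambda\ge r$ this follows from Lemma 1, (1) and the definition of a block. For $\lambda<r$ it follows from (2), (3) and the Cauchy–Schwarz inequality.

Since $\beta+n/2\ge1/2$, the right side is at most a constant times $t^{-|k|/2}\Theta(t/d^2)W(x)$, where
$$\Theta(u)=\min(u,1/u)^{1/4},\qquad W(x)=r^{\beta-s}d^{-n-\beta}\prod_j(1+d/x_j)^{1/2}.$$
For $k=0$ this gives $|e^{-tL_a}F|\lesssim W$. For $k\neq0$,
$$e^{-tL_a}(R_a^k)^*F(x)=\frac1{\Gamma(|k|/2)}\int_0^\infty u^{|k|/2}\langle F,\delta_a^kp_{t+u}(x,\cdot)\rangle\frac{du}u .$$
This is again $O(W(x))$, uniformly in $t$: use $\Theta\le1$ for $u<t$, and $\int_0^\infty\Theta(u)\,du/u<\infty$ for $u>t$.

Finally $\int_{R<d<2R}W^p\lesssim(r/R)^{(\beta-s)p}$, which is summable over dyadic $R\gtrsim r$. ∎

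**Lemma 5.**

1. Every $a$-atom is an $(a,\beta)$-block with $\beta=N+1-\sum_ja_j^->s$.
2. If $\beta>s$, every $(a,\beta)$-block $F$ is a finite sum $\sum\zeta_if_i$ of $a$-atoms with $\sum|\zeta_i|^p\lesssim1$. All partial sums have $L^2$ norm at most $\|F\|_2$.

*Proof.* (1) Let $r\le\lambda\le1$ and $\phi\in T_a(\lambda)$. By (2) it suffices to show
$$|\phi-P|\lesssim(r/\lambda)^{N+1}\omega_\lambda^a\quad\text{on }Q,$$
where $P\in\mathcal P_a$ if $Q$ is small and $P=0$ otherwise.

If $Q$ is not small, then $1+\lambda|y|\ge\lambda(1+|c|)\ge\lambda/r$ on $Q$, and the decay of $\phi$ gives the bound.

If $Q$ is small, write $\phi=y^a\Psi(y_1^2,\dots,y_n^2)$. In one variable,
$$(y^{-1}\partial)^m(y^{-a}\phi)=y^{-a-m}\Big(\partial-\frac{a+m-1}y\Big)\cdots\Big(\partial-\frac ay\Big)\phi\ \in\ y^{-a-m}\lambda^{-m}T_{a+m}(\lambda).$$
So for $y\in Q$,
$$|\partial^\alpha\Psi|\lesssim\prod_j(c_j+\lambda)^{-a_j}\big(\lambda(c_j+\lambda)\big)^{-\alpha_j}.$$
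On $Q$ the variable $y_j^2$ varies by at most $2r(c_j+\lambda)$. Taylor's formula of order $N$ for $\Psi$ gives the required $P$.

(2) If $Q$ is not small, $F$ is a bounded multiple of an atom. Otherwise let $r_i=2^ir$ and $Q_i=c+(0,r_i)^n$, and let $Q_l$ be the first of these cubes that is not small. For $i<l$, let $\Pi_i$ be the orthogonal projection onto $1_{Q_i}\mathcal P_a$.

For such $i$, a basis of $\mathcal P_a$ is
$$e_\alpha(y)=\prod_j\Big(\frac{y_j}{c_j+r_i}\Big)^{a_j}w_j^{\alpha_j},\qquad w_j=\frac{y_j^2-c_j^2}{r_i(2c_j+r_i)},\qquad|\alpha|\le N.$$
Where $\frac12<w_j<1$ we have $y_j\sim c_j+r_i$ and $dy_j\sim r_i\,dw_j$. Hence an element of $\mathcal P_a$ of norm one in $L^2(Q_i)$ has coefficients $O(r_i^{-n/2})$ in this basis.

Since $Q_i$ is small, $e_\alpha\prod_j\chi_{c_j,r_i}(y_j)\in T_a(r_i)$. The block condition therefore gives
$$\|\Pi_iF\|_2\lesssim r_i^{-n/2}r^{-s}2^{-i\beta}=2^{-i(\beta-s)}r_i^{-s-n/2}.$$
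Each $\Pi_iF$ has the same moments against $\mathcal P_a$ as $F$. Thus
$$F=(F-\Pi_0F)+\sum_{i=1}^{l-1}(\Pi_{i-1}F-\Pi_iF)+\Pi_{l-1}F$$
expresses $F$ through atoms on $Q_0,\dots,Q_l$, with coefficients $O(2^{-i(\beta-s)})$. The partial sums are $F-\Pi_iF$ and $F$. ∎

## 4. The main estimate

**Lemma 6.** Let $n=1$, $a,b>-\frac12$, $k,m\in\mathbb N$ and $K=k+2m$. Let $I\subset(0,\infty)$ be an interval of length $r\le\lambda\le1$, let $\phi\in T_b(\lambda)$, and let $g\in D(L_a^{K/2})$ be supported in $\overline I$. Then
$$|\langle r^K\delta_a^kL_a^mg,\phi\rangle|\lesssim r^{1/2}(r/\lambda)^{\beta}\,\|(1+r^2L_a)^{K/2}g\|_2$$
with $\beta=\min(\tau,K)$. If $\tau-k-a\in2\mathbb N$, the estimate also holds with $\beta=K-a^-$.

*Proof.* **Step 1: reduction to $\phi\in T_\tau(\lambda)$.** Suppose $\tau\ne b$. Then $\tau=k-a$, and $a+b$ is a nonnegative integer with the same parity as $k$.

If $I\not\subset(0,2\lambda)$, then $I\subset(\lambda,\infty)$, and we replace $\phi$ by $(1-\eta(2y/\lambda))\phi\in T_\tau(\lambda)$.

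Now let $I\subset(0,2\lambda)$. The function $V=y^ae^{-y^2/2}\phi$ extends smoothly to $\mathbb R$ with the parity of $k$, and $|V^{(l)}|\lesssim\lambda^{a-l}$ for $|y|\le6\lambda$. Let $q$ be its Taylor polynomial at $0$ of order $k-1$, and set
$$\tilde q=\eta(y/(3\lambda))\,q,\qquad P=y^{-a}e^{y^2/2}\tilde q .$$
On $|y|\le6\lambda$ we have $V-q=\lambda^a(y/\lambda)^kV_1$, where $V_1$ is even and $|V_1^{(l)}|\lesssim\lambda^{-l}$. Hence $\phi-P\in T_{k-a}(\lambda)$, and in particular $P\in L^2$.

It remains to see that $P$ contributes nothing. If $h=y^ae^{-y^2/2}w$ with $w$ an even polynomial, then $\delta_a^kh=y^ae^{-y^2/2}w^{(k)}$. By parity we may integrate by parts over the whole line, which gives
$$\langle\delta_a^kh,P\rangle=\int_0^\infty w^{(k)}\tilde q=(-1)^k\int_0^\infty w\,\tilde q^{(k)}=\langle h,P_1\rangle .$$
Here $P_1=(-1)^ky^{-a}e^{y^2/2}\tilde q^{(k)}$ is smooth and supported in $[3\lambda,6\lambda]$. By density and Lemma 2, the identity holds for all $h\in D(L_a^{k/2})$. For $h=L_a^mg$ its right side vanishes. So we may replace $\phi$ by $\phi-P$.

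**Step 2: the general bound.** Split $\phi=\phi_0+\phi_1$ with $\phi_0=\eta(y/r)\phi$. Since $\tau>-\frac12$, we have $\|\phi_0\|_2\lesssim r^{1/2}(r/\lambda)^\tau$. Lemma 2 then handles $\phi_0$.

The function $\phi_1$ vanishes on $(0,r)$, so we may move all derivatives onto it. The operator $L_a^m(\delta_a^*)^k$ is a linear combination of terms $y^{i}y^{-i'}\partial^l$ with $i,i',l\in\mathbb N$ and $i+i'+l\le K$. With $\bar y=\min(y,\lambda)\in[r,\lambda]$, this gives
$$|r^KL_a^m(\delta_a^*)^k\phi_1(y)|\lesssim(r/\bar y)^K(\bar y/\lambda)^\tau\le(r/\lambda)^{\min(\tau,K)}.$$
Now use $\|g\|_1\le r^{1/2}\|g\|_2$.

**Step 3: the case $\tau-k-a\in2\mathbb N$.** Here $\phi\in T_{a+k}(\lambda)$, so $(\delta_a^*)^k\phi\in\lambda^{-k}T_a(\lambda)$ by (1). The identity $\langle\delta_a^kh,\phi\rangle=\langle h,(\delta_a^*)^k\phi\rangle$ holds for finite sums $h$ of Laguerre functions, because all boundary terms are $O(y^{2a+1})$. By density it holds on $D(L_a^{k/2})$.

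Thus the pairing equals $\langle g,r^KL_a^m(\delta_a^*)^k\phi\rangle$, and the second function belongs to $(r/\lambda)^KT_a(\lambda)$. Apply (2). ∎

**Lemma 7.** Suppose $s<\sigma(a,b,k)$. There is $\beta>s$ such that the following holds for all large $M$. If $g$ is supported in the closure of a cube of side $r$ and
$$\|(1+r^2L_a)^{M+|k|/2}g\|_2\le r^{-s-n/2},$$
then $F=r^{|k|}\delta_a^k(r^2L_a)^Mg$ is a $(b,\beta)$-block.

*Proof.* The support and size conditions follow from locality and Lemma 2. Expand $L_a^M$ as a linear combination of the operators $\prod_iL_{a_i}^{m_i}$ with $|m|=M$.

Lemma 6 also holds for Hilbert-space-valued $g$, by applying it to each coordinate. Expanding in Laguerre functions of the remaining variables, we can therefore apply it in each variable in turn. By the joint spectral calculus,
$$\Big\|\prod_i(1+r^2L_{a_i})^{m_i+k_i/2}g\Big\|_2\le r^{-s-n/2}.$$
So the term indexed by $m$ contributes $O\big(r^{-s}(r/\lambda)^{\sum_i\beta_i}\big)$ to $\langle F,\phi\rangle$, where $\beta_i$ is the exponent from Lemma 6 in the $i$-th variable.

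Choose $j$ with $m_j\ge M/n$. For $i\neq j$ we have $\beta_i\ge\min(\tau_i,k_i)>-\frac12$. If $j$ is bad and $M$ is large, then $\beta_j=\tau_j$, and so $\sum_i\beta_i\ge\sigma(a,b,k)$. If $j$ is not bad, the second estimate of Lemma 6 gives $\sum_i\beta_i\ge2M/n-n/2$. Hence any finite $\beta$ with $s<\beta\le\sigma(a,b,k)$ works for large $M$. ∎

Since $\sigma(a,a,0)=\infty$, the $L_a$-atoms of large order are $(a,\beta)$-blocks with $\beta>s$. By Lemma 4 they are bounded in $H^p_a$.

**Lemma 8.** Let $\kappa\in\mathbb N$, let $M$ be large, and let $f$ be an $L_a$-atom of order $M$ on a cube of side $r$. Put $r_i=3\cdot2^ir$. Then
$$L_a^{-\kappa/2}f=\sum_{i\ge0}\zeta_i\,r_i^\kappa(r_i^2L_a)^Mg_i\quad\text{in }D(L_a^{\kappa/2}),\qquad|\zeta_i|\lesssim2^{-i(2M-s-n/2)},$$
where $g_i$ is supported in the closure of a cube of side $r_i$ and $\|(1+r_i^2L_a)^{M+\kappa/2}g_i\|_2\le r_i^{-s-n/2}$. In particular,
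$$\|(r^2L_a)^{-\kappa/2}f\|_{H^p_a}\lesssim1. \tag{6}$$

*Proof.* The case $\kappa=0$ is trivial. Otherwise choose $\Phi\geq0$ as in (B), normalized by $\int_0^\infty u^{\kappa-1}\Phi(u)\,du=1$. Then
$$L_a^{-\kappa/2}=\int_0^\infty u^{\kappa-1}\Phi(u\sqrt{L_a})\,du .$$
Write $f=(r^2L_a)^Mg$. Let $U_0=(0,r)$ and $U_i=(2^{i-1}r,2^ir)$ for $i\ge1$, and define
$$\zeta_ig_i=(r/r_i)^{2M}\,r_i^{-\kappa}\int_{U_i}u^{\kappa-1}\Phi(u\sqrt{L_a})g\,du .$$
Finite propagation gives the supports.

The multiplier $r_i^{-\kappa}\int_{U_i}u^{\kappa-1}\Phi(u\xi)\,du$ is $O((1+r\xi)^{-\kappa})$ for $i=0$, and $O((1+r_i\xi)^{-2M-\kappa})$ for $i\ge1$. Hence
$$\|(1+r_i^2L_a)^{M+\kappa/2}\zeta_ig_i\|_2\lesssim2^{-2Mi}r^{-s-n/2}.$$
This gives the normalization and the convergence. Each $(r_i^2L_a)^Mg_i$ is an $L_a$-atom, so (6) follows from (4) once $2M>s+n/2+\kappa$. ∎

## 5. Proofs of the positive results

**Proof of Theorem 1.** (1) Atoms are bounded in $H^p_a$ by Lemmas 5(1) and 4, so (4) gives one inequality.

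For the other, expand $f=\sum\zeta_iF_i$ by Lemma 3. Each $F_i$ is a block, and hence a finite sum of $a$-atoms by Lemma 5(2). List these finite sums consecutively. The resulting series converges in $L^2$, because the partial sums within the $i$-th group have norm at most $\|\zeta_iF_i\|_2$, which tends to $0$.

(2) By part (1), the $L^2$ functions of bounded support are dense in $H^p_a$. Each of them is a multiple of an atom on a large cube. A bounded functional on $H^p_a$ is therefore represented on each $L^2((0,R)^n)$, $R\ge1$, by a function, and these functions are restrictions of a single $g$. Testing on atoms bounds $\|g\|_{\Lambda_a^s}$ by a constant times the norm of the functional.

Conversely, let $g\in\Lambda^s_a$, and let $f\in L^2$ have bounded support. Choose $R\ge1$ so that $\eta_R(x)=\prod_j\eta(x_j/R)$ equals $1$ on that support. Let $f=\sum\zeta_if_i$ be an expansion in $a$-atoms.

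Multiplication by $\eta_R$ preserves $T_a(\lambda)$ uniformly in $R$, so each $\eta_Rf_i$ is a block. By Lemma 5(2), $|\langle\eta_Rf_i,g\rangle|\lesssim\|g\|_{\Lambda^s_a}$. Since $\eta_Rg\in L^2$,
$$|\langle f,g\rangle|=\Big|\sum_i\zeta_i\langle f_i,\eta_Rg\rangle\Big|\lesssim\Big(\sum_i|\zeta_i|^p\Big)^{1/p}\|g\|_{\Lambda_a^s}.$$
Taking the infimum over expansions finishes the proof. ∎

**Sufficiency in Theorem 2.** By Lemmas 2 and 3 and by (4), it suffices to bound $\|R_a^kf\|_{H^p_b}$ when $f$ is an $L_a$-atom of large order $M$. Lemma 8 with $\kappa=|k|$ gives
$$R_a^kf=\sum_i\zeta_i\,r_i^{|k|}\delta_a^k(r_i^2L_a)^Mg_i\quad\text{in }L^2,\qquad\sum_i|\zeta_i|^p\lesssim1.$$
By Lemma 7, this is a series of $(b,\beta)$-blocks with $\beta>s$. Apply Lemma 4 and (4). ∎

**Theorem 3, (3)⇒(1)⇒(2).** Assume (3). Theorem 2 with $k=0$ gives $\|f\|_{H^p_{a+\epsilon}}\lesssim\|f\|_{H^p_b}$. Expand $f$ in $(a+\epsilon)$-atoms and apply Lemmas 5(1) and 4. This proves (1).

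Assume (1), and let $g\in L^2\cap\Lambda_a^s$. For a $b$-atom $f$, expand $(R_a^k)^*f$ in $a$-atoms by Theorem 1. Then
$$|\langle R_a^kg,f\rangle|=|\langle g,(R_a^k)^*f\rangle|\lesssim\|g\|_{\Lambda_a^s},$$
which is (2). ∎

## 6. Necessity, including the endpoints

Given $J\subset\{1,\dots,n\}$, put $z_i=0$ for $i\in J$ and $z_i=1$ for $i\notin J$. Let $e\in\mathbb R^n$ satisfy $e_i\in\mathbb N$ for $i\notin J$. Set $U(\xi)=\xi^e\prod_i\eta(\xi_i)$ and $U_\lambda(x)=U((x-z)/\lambda)$. For $\kappa\in\mathbb N$ and $0<r<\frac14$ define
$$G_r=\sum_\lambda\lambda^{s+\kappa}U_\lambda,\qquad S_r=\sum_\lambda(\lambda/r)^{s+\kappa-\sum_ie_i},$$
where $\lambda$ runs over the powers of $2$ in $[r,\frac14]$. Then
$$G_r(z+r\xi)=S_r\,r^{s+\kappa}\xi^e\qquad\text{for }\xi\in(0,1)^n. \tag{7}$$
If $\sum_ie_i\le s+\kappa$, then $S_r\to\infty$ as $r\to0$. The growth is logarithmic in the case of equality.

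**Lemma 9.** If $e_i\in b_i+2\mathbb N$ for all $i\in J$, then $|\langle f,L_b^{\kappa/2}G_r\rangle|\lesssim\|f\|_{H^p_b}$ for $f\in L^2$, uniformly in $r$.

*Proof.* The function $U_\lambda$ belongs to $T_b(\lambda)$ and is supported in the closure of a cube of side $4\lambda$. By (1) and (2), $\|(\lambda^2L_b)^mU_\lambda\|_2\lesssim\lambda^{n/2}$ for integers $m\geq0$. By the Cauchy–Schwarz inequality this also holds for half-integers.

If $f$ is an $L_b$-atom of order $M$ on a cube of side $R$, it follows that
$$\lambda^{s+\kappa}|\langle f,L_b^{\kappa/2}U_\lambda\rangle|\lesssim(\lambda/R)^{s+n/2}\min\big(1,(R/\lambda)^{2M}\big).$$
For large $M$ the sum over dyadic $\lambda$ is bounded. Lemma 3 finishes the proof. ∎

We use the model operators
$$D_i=\partial_i-\frac{a_i}{\xi_i},\quad B_i=-\partial_i^2+\frac{a_i(a_i-1)}{\xi_i^2}\quad(i\in J),\qquad D_i=\partial_i,\quad B_i=-\partial_i^2\quad(i\notin J),$$
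and put $B=\sum_iB_i$ and $D^k=\prod_iD_i^{k_i}$. In the coordinates $x=z+r\xi$ we have $r\delta_{a_i}=D_i+r^2\xi_i$ and $r^2L_{a_i}=B_i+r^4\xi_i^2$ for $i\in J$. For $i\notin J$, the corresponding differences are multiplications by functions tending to $0$ in $C^\infty[0,1]$. Consequently, as $r\to0$,
$$r^{|k|+2M}\delta_a^kL_a^M\big[g\big(\tfrac{\cdot-z}r\big)\big](z+r\xi)\longrightarrow D^kB^Mg(\xi)\quad\text{in }L^2((0,1)^n). \tag{8}$$
This holds for every tensor product $g$ whose factors are $\xi_i^{a_i}$ times a smooth even function for $i\in J$, and smooth for $i\notin J$.

### Necessity in Theorem 2

Suppose $s\ge\sigma(a,b,k)$, and let $j$ be a bad index attaining the minimum. Take $\kappa=0$ and
$$J=\{j\}\cup\{i:\tau_i<k_i\},\qquad e_i=\tau_i\ \ (i\in J),\qquad e_i=k_i\ \ (i\notin J).$$
Then $\sum e_i=\sigma(a,b,k)\le s$. So $S_r\to\infty$, and Lemma 9 applies. Fix a large $M$.

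For $i\in J$ let $\mathcal C_i=\{\xi^{a_i}v:v\in C_c^\infty(\mathbb R)\text{ even}\}$. For $i\notin J$ let $\mathcal C_i=C_c^\infty(0,\infty)$.

**Claim.** There is $g=\bigotimes_ig_i$ with $g_i\in\mathcal C_i$, supported in $[0,1]^n$, such that $C_0:=\int_X\xi^eD^kB^Mg\,d\xi\neq0$.

Define $\ell_i(h)=\int_0^\infty\xi^{e_i}D_i^{k_i}h\,d\xi$ on $\mathcal C_i$. We first check that $\ell_i\ne0$. For $i\notin J$ it equals $\pm k_i!\int h$. For $i\in J$,
$$\ell_i(\xi^{a_i}v)=\int_0^\infty\xi^{a_i+\tau_i}v^{(k_i)}\,d\xi .$$
If $a_i+\tau_i\notin\{0,\dots,k_i-1\}$, this is a nonzero multiple of $\int\xi^{a_i+\tau_i-k_i}v$ for $v$ vanishing near $0$. Otherwise it is a nonzero multiple of $v^{(l)}(0)$ with $l=k_i-a_i-\tau_i-1$. By the definition of $\tau_i$, the number $k_i-a_i-\tau_i$ is not a positive even integer, so $l$ is even. In both cases $\ell_i\ne0$.

Next we show that $\ell_j\circ B_j^m\neq0$ for every $m$. Note that $B_j(\xi^{a_j}w)=-\xi^{-a_j}(\xi^{2a_j}w')'$. Let $h=\xi^{a_j}v\in\mathcal C_j$ satisfy $\int_0^\infty\xi^{a_j}h=0$. Then
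$$w'(\xi)=-\xi\int_0^1u^{2a_j}v(u\xi)\,du$$
is smooth, odd and compactly supported. Its compactly supported primitive $w$ is even and satisfies $B_j(\xi^{a_j}w)=h$. So the range of $B_j$ contains the kernel of $h\mapsto\int\xi^{a_j}h$.

Suppose that $\ell_j\circ B_j^m\ne0$ but $\ell_j\circ B_j^{m+1}=0$. Then $\ell_j\circ B_j^m$ is a nonzero multiple of $h\mapsto\int\xi^{a_j}h$. Under $h\mapsto h(\theta\,\cdot)$, these two functionals scale by $\theta^{2m+k_j-\tau_j-1}$ and $\theta^{-a_j-1}$. Hence $\tau_j-k_j-a_j=2m$, which contradicts the badness of $j$.

Now choose $g_i$ with $\ell_i(g_i)\ne0$ for $i\ne j$, and $g_j$ with $\ell_j(B_j^Mg_j)\ne0$. If $g_j$ is replaced by $g_j(\theta\,\cdot)$, then $C_0$ becomes a power of $\theta$ times a polynomial in $\theta^2$ of degree exactly $M$. So $C_0\ne0$ for some $\theta>0$. A common dilation of all variables moves the support into $[0,1]^n$ and keeps $C_0\neq0$. This proves the claim.

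Put $g_r=g((\cdot-z)/r)$ and
$$f_r=r^{-n/p}(r^2L_a)^{M+|k|/2}g_r .$$
Since $g_r\in T_a(r)$, estimates (1) and (2) show that $r^{-n/p}(r^2L_a)^{M+|k|}g_r$ is a bounded multiple of an $L_a$-atom of order $M$. Hence $\|f_r\|_{H^p_a}\lesssim1$ by (6).

On the other hand, $R_a^kf_r=r^{-n/p}r^{|k|+2M}\delta_a^kL_a^Mg_r$. By Lemma 9, (7) and (8),
$$\|R_a^kf_r\|_{H^p_b}\gtrsim|\langle R_a^kf_r,G_r\rangle|=S_r\,|C_0+o(1)|\longrightarrow\infty .\qquad∎$$

### Theorem 3, (2)⇒(3)

Put $a'=a+\epsilon$, and suppose $s\ge\sigma(b,a',0)$. Then there is $j$ with $a'_j\notin b_j+2\mathbb N$ such that $\sum_{i\in J}a_i'\le s$, where $J=\{j\}\cup\{i:a_i'<0\}$. Take
$$\kappa=|k|,\qquad e_i=a_i'+k_i\in a_i+2\mathbb N\ \ (i\in J),\qquad e_i=k_i\ \ (i\notin J).$$
Then $S_r\to\infty$. By Lemma 9 with parameter $a$, the functions $h_r=L_a^{|k|/2}G_r\in L^2$ are bounded in $\Lambda_a^s$. We have $R_a^kh_r=\delta_a^kG_r$, so (7) and (8) give
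$$S_r^{-1}r^{-s}(R_a^kh_r)(z+r\xi)\longrightarrow D^k\xi^e=C\prod_{i\in J}\xi_i^{a_i'}\quad\text{in }L^2((0,1)^n),\qquad C>0.$$

Distinct powers are linearly independent. So there is a function $\vartheta$ on $(0,1)$, with $|\vartheta|\le1$, which is orthogonal to $\xi^{b_j+2m}$ for $0\le m\le N$ but not to $\xi^{a_j'}$. Here $N$ is the integer defining $\mathcal P_b$. The function
$$F_r(z+r\xi)=r^{-n/p}\,\vartheta(\xi_j)\,1_{(0,1)^n}(\xi) \tag{9}$$
is a $b$-atom. For small $r$ we obtain $\|R_a^kh_r\|_{\Lambda_b^s}\ge|\langle R_a^kh_r,F_r\rangle|\gtrsim S_r\to\infty$. ∎

### Proof of Theorem 4

Take $J=\{j\}$, $\kappa=0$, and $e_i=0$ for $i\ne j$.

(1) Let $e_j=a_j$, and take $\vartheta=1$ in (9). Since $a_j>0$, we have $\rho\le r$ on the support of $F_r$. No cancellation is required there, so $\|F_r\|_{H^p_\rho}\lesssim1$. Lemma 9 and (7) give $\|F_r\|_{H^p_a}\gtrsim S_r\to\infty$.

(2) Let $e_j=1$. In (9), choose $\vartheta$ orthogonal to $1,\xi^2,\dots,\xi^{2N}$ but not to $\xi$. Since $a_j=0$, the function $F_r$ is an $a$-atom, so $\|F_r\|_{H^p_a}\lesssim1$. By (7), $|\langle F_r,G_r\rangle|\sim S_r\to\infty$. It remains to show that $G_r$ is bounded on the atoms of $H^p_\rho$, uniformly in $r$.

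Let $f$ be such an atom, on a ball of radius $R$. The size condition gives
$$\lambda^s|\langle f,U_\lambda\rangle|\lesssim(\lambda/R)^{s+n}.$$
If $f$ has vanishing moments, Taylor's formula also gives the bound $(R/\lambda)^{\lfloor s\rfloor+1-s}$. Together these bounds are summable over dyadic $\lambda$.

If no moments are required and the ball meets the support of $G_r$, then $R\gtrsim1$. Indeed, since $a_j=0$, the function $\rho$ is bounded below on a fixed neighbourhood of that support. In this case the first bound alone is summable over $\lambda\le\frac14$.

Hence $\|F_r\|_{H^p_\rho}\gtrsim S_r\to\infty$. ∎
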